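\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,a4wide}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\comp}{\subset\subset}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newtheorem{thr}{\hspace*{-1.2mm}}[section]
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
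\newcommand{\et}{\end{thr}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Strictness of Generalized Lie Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected Lie groups all of whose Colombeau generalized actions are represented by nets of smooth actions: they are precisely the compact groups and the products of a compact group with $\R$. We also show that every finitely generated residually torsion-free nilpotent group has a faithful generalized action on the circle, although many of these groups have no faithful smooth action on it.
\end{abstract}

\section{Introduction}

In Colombeau's theory (\cite{c1,book}) the transformations used in symmetry group analysis may themselves be generalized functions. Such transformation groups were studied on Euclidean space in \cite{symm,MoRot}. Manifold-valued generalized functions (\cite{gfvm2}) and generalized flows (\cite{flows}) then allowed Konjik and Kunzinger to give a global theory in \cite{KK}. Invariance under smooth actions, and under orthogonal groups over the generalized numbers, was investigated further in \cite{KK2,Ver}.

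A basic question about this theory is which symmetries it adds to the classical ones. A generalized action is given by a net of smooth maps $\Phi_\eps$ that satisfy the group law only up to a negligible error. Can one always choose the $\Phi_\eps$ to be actions? When one can, the classical theory of transformation groups applies for each $\eps$. For flows this property appears in \cite{KK} as strict $\gs$-completeness. It is a hypothesis of the infinitesimal criteria proved there, and it holds under the growth conditions of \cite{flows}, Th.\ 3.5.

We answer the question for all connected Lie groups (Theorem \ref{main}):
\begin{quote}\em
Every generalized action of a connected Lie group $G$ is represented by smooth actions if and only if $G$ is compact or the product of a compact group with $\R$.
\end{quote}
The positive part holds on every manifold and needs no growth conditions. The negative part holds already on closed manifolds. It covers, for instance, $\R^2$ and the Euclidean, Lorentz and Poincar\'e groups, as well as all noncompact semisimple groups. For discrete groups the difference between the two theories is visible even in the abstract group. The integer Heisenberg group, for example, has a faithful generalized action on the circle but no faithful smooth one (Theorem \ref{circle}).

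In classical terms these are results on almost homomorphisms into diffeomorphism groups. Almost homomorphisms from a compact group into a compact Lie group or a Banach Lie group are close to homomorphisms (\cite{GKR,HK,Chi}). Weinstein proposed the analogous statement for diffeomorphism groups as the almost action conjecture (\cite{Wei}, Sec.\ 5), and Proposition \ref{newton} is a version of it with polynomial bounds. Its proof uses the iterated averaging of \cite{GKR}, which Zung adapted to proper groupoids in \cite{Zung}. For unitary matrices, almost commuting pairs far from commuting ones go back to Voiculescu \cite{Voi}. Our obstruction is of a different, dynamical kind. It draws on the rigidity of centralizers at hyperbolic fixed points (\cite{Kop,PY}) and on the persistence of compact orbits (\cite{Sto}).

The paper is organized as follows. Section \ref{notations} fixes notation, and section \ref{strict} contains the definitions and the main theorem. Its positive part is proved in section \ref{compact}. In section \ref{models} we construct generalized actions of all remaining connected groups, and in section \ref{obstruction} we show that they are not represented by smooth actions. Section \ref{discrete} treats discrete groups.

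\section{Notations}\label{notations}

Manifolds are smooth, Hausdorff, second countable and without boundary. Compact ones are called closed. Throughout, $M$ is a connected manifold. We embed it properly in some $\R^N$ and give it the induced metric. The nearest point retraction of a tubular neighborhood onto $M$ is denoted by $\pi$. For $S\subseteq M$, $S_r$ is the open $r$-neighborhood of $S$ in the Riemannian distance.

We write $\|f\|_{k,U}$ for the supremum over $U$ of the covariant derivatives of $f$ of order at most $k$, and omit $U$ if it is the domain of $f$. Suppose that $U$ lies in a fixed compact set and contains the $s$-neighborhood of $U'$, where $s\le1$. Then the Landau--Kolmogorov inequality gives
\begin{equation}\label{interp}
\|f\|_{k,U'}\le C_k\,s^{-k}\,\|f\|_{0,U}^{1/2}\,\|f\|_{2k,U}^{1/2}.
\end{equation}

A net $(u_\eps)_{\eps\in(0,1]}$ of smooth maps from a manifold $P$ to $\R^N$ is moderate if for all $L\comp P$ and all $k$ there is a $p$ with $\|u_\eps\|_{k,L}=O(\eps^{-p})$. It is negligible if these norms are $O(\eps^m)$ for every $m$. For a moderate net it suffices to check this for $k=0$, by (\ref{interp}). A net of maps $P\to M$ is c-bounded if it maps each compact set into a fixed compact set for small $\eps$. The space $\gs[P,M]$ consists of the moderate c-bounded nets, two nets being identified if their difference is negligible. This agrees with the intrinsic definition, and composition of representatives is well defined (\cite{gfvm2}, Prop.\ 3.2, Th.\ 3.3, Th.\ 3.6). As usual, $\gs(M)$ is the algebra of moderate scalar nets modulo negligible ones.

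For a smooth action of a Lie group $G$ on $M$, the generator corresponding to $Z\in\fg$ is $Z_M$. The isotropy algebra at $x$ is $\fg_x$, and $\fg\cdot x$ is the tangent space of the orbit. If $G$ is connected with maximal compact subgroup $K$, then $K$ is connected and we set $d(G)=\dim G/K$. We use \cite{Hoch} for the structure theory of Lie groups.

Note that $d(G)\le1$ if and only if $G=K$ or $G\cong K\times\R$. Indeed, let $d(G)=1$. An $\Ad K$-invariant line $\R X$ complementary to $\mathfrak k$ is fixed pointwise by $K$, so $X$ is central. Thus $(k,t)\mapsto k\exp tX$ is a covering homomorphism. Its kernel is trivial because $G$ is not compact.

\section{Strict Generalized Group Actions}\label{strict}

For $G=\R$ the following definition is that of \cite{flows,KK}.

\bd
A generalized action of a Lie group $G$ on $M$ is an element $\Phi\in\gs[G\times M,M]$ such that
\begin{itemize}
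\item[(i)] $\Phi(e,\cdot)=\id$ in $\gs[M,M]$,
\item[(ii)] $\Phi(gh,x)=\Phi(g,\Phi(h,x))$ in $\gs[G\times G\times M,M]$.
\end{itemize}
It is faithful if $\Phi(g,\cdot)\ne\id$ in $\gs[M,M]$ for all $g\ne e$.
\et

A generalized function carries no information about a single member of a representing net near infinity. This accounts for the open sets in the next definition.

\bd\label{defstrict}
A generalized action is strict if there are a representative $(\Phi_\eps)_\eps$ and open sets $U_\eps\subseteq M$ such that
\begin{itemize}
\item[(i)] each compact subset of $M$ lies in $U_\eps$ for small $\eps$,
\item[(ii)] each $\Phi_\eps$ restricts to a smooth action $G\times U_\eps\to U_\eps$.
\end{itemize}
\et

On a closed manifold this just means that some representative consists of smooth actions on $M$. Our main result is:

\bt\label{main}
For a connected Lie group $G$ the following are equivalent:
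\begin{itemize}
\item[(i)] Every generalized action of $G$ on every manifold is strict.
\item[(ii)] Every generalized action of $G$ on every closed manifold is strict.
\item[(iii)] $G$ is compact, or $G\cong K\times\R$ with $K$ compact.
\end{itemize}
\et

Clearly (i) implies (ii). Theorems \ref{thcompact} and \ref{thKR} show that (iii) implies (i), and Corollary \ref{nonstrict} shows that (ii) implies (iii).

\section{Compact Groups and Flows}\label{compact}

In this section $K$ is a compact Lie group, not necessarily connected, with an invariant metric and normalized Haar measure. Given a map $\Phi$, we write $\Phi_g=\Phi(g,\cdot)$ and call
$$
D(g,h,x)=\Phi_g\Phi_hx-\Phi_{gh}x\in\R^N
$$
its defect.

\bp\label{newton}
Let $Q\comp M$. There are constants $c,c_1,c_2,\dots$, depending only on $K$, $M$ and $Q$, with the following property. Let $L\subseteq Q$ be compact, $A\ge4$ and $0<\delta\le A^{-c}$. Let $\Phi:K\times Q_1\to M$ be smooth, with
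$$
\Phi_e=\id,\qquad \Phi(K\times L)\subseteq Q,\qquad \|\Phi\|_2\le A/2,\qquad |D|\le\delta\ \mbox{ wherever $D$ is defined.}
$$
Then there is a smooth action $\Psi$ of $K$ on an open set $W$, with $\operatorname{int}L\subseteq W\subseteq Q_1$, such that for every $k\ge1$
$$
\|\Psi-\Phi\|_{k,K\times W}\le\delta^{1/4}\qquad\mbox{if}\quad\delta\le(A+\|\Phi\|_{2k})^{-c_k}.
$$
\et

\pr
The letter $C$ denotes constants depending only on $K$, $M$, $Q$ and the order of differentiation. We take $c$ so large that, at the scale $A\delta$, Euclidean and Riemannian distances near $Q_1$ agree up to a factor $2$.

{\em Step 1: Domains.} Let $r\le(2A)^{-6}$ and $\delta\le r(2A)^{-10}$. Call a smooth map $\Phi$ $(r,\delta)$-admissible if its domain is $K\times S_r$, where $S=\Phi(K\times L)\subseteq Q_{1/2}$, and if
$$
\Phi_e=\id,\qquad\|\Phi\|_1\le A,\qquad|D|\le\delta\ \mbox{ wherever defined.}
$$
For such a map put $\Omega_i=S_{r(2A)^{-i}}$ for $0\le i\le6$, and $b_k=\max(2,\|\Phi\|_k)$. The defect bound on $L$ shows that $\Phi_g(S)$ lies within $2\delta$ of $S$. Hence $\Phi$ takes values in $Q_1$, and
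$$
\Phi_g(\Omega_{i+1})\subseteq\Omega_i\qquad(0\le i\le5).
$$
In particular $D$ is defined on $K\times K\times\Omega_1$, where $\|D\|_k\le b_k^C$. By (\ref{interp}),
\begin{equation}\label{Dk}
\|D\|_{k,K\times K\times\Omega_2}\le(Ab_{2k}/r)^C\delta^{1/2}.
\end{equation}

{\em Step 2: One correction.} For $x\in\Omega_3$ set
$$
w_g(x)=\int_KD(g,h,\Phi_{h^{-1}}x)\,dh,\qquad\Phi^+_gx=\pi\big(\Phi_gx-w_g(x)\big).
$$
Then $\Phi^+_e=\id$, and $\Phi^+_gx$ has Riemannian distance at most $4\delta$ from $\Phi_gx$. The chain rule and (\ref{Dk}) give, on $K\times\Omega_3$,
\begin{equation}\label{incr}
\|w\|_k+\|\Phi^+-\Phi\|_k\le(Ab_{2k}/r)^C\delta^{1/2}.
\end{equation}
For $k\ge2$, each term of the $k$-th derivative of a composition contains at most one derivative of order $k$. Therefore
\begin{equation}\label{growth}
b_k^+\le b_{k-1}^C\,b_k\qquad(k\ge2).
\end{equation}
We claim that the defect of $\Phi^+$ satisfies
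\begin{equation}\label{quad}
|D^+(g,g',x)|\le(Ab_2/r)^C\delta^{3/2}\qquad(x\in\Omega_5).
\end{equation}
Write $\equiv$ for equality up to an error of this size.

The integrand of $w_g(x)$ is a difference of two points of $M$ within $CA\delta$ of $\Phi_gx$. By Taylor's formula for $\pi$, it is tangent to $M$ at $\Phi_gx$ up to $O(A^2\delta^2)$. So $\Phi_g^+\equiv\Phi_g-w_g$ on $\Omega_3$. Let $T$ be the differential of $\Phi_g\circ\pi$ at $\Phi_{g'}x$. Taylor's formula and (\ref{incr}) for $k=1$ yield
\begin{equation}\label{Dplus}
D^+(g,g',x)\equiv D(g,g',x)-Tw_{g'}(x)-w_g(\Phi_{g'}x)+w_{gg'}(x).
\end{equation}
Now put $y=\Phi_{h^{-1}}x$ and expand $\Phi_g\Phi_{g'}\Phi_hy-\Phi_{gg'h}y$ in two ways:
$$
D(g,g',\Phi_hy)+D(gg',h,y)=\big[\Phi_g(\Phi_{g'}\Phi_hy)-\Phi_g(\Phi_{g'h}y)\big]+D(g,g'h,y).
$$
The bracket is $\equiv TD(g',h,y)$. Moreover, $|\Phi_hy-x|\le\delta$ and $|y-\Phi_{(g'h)^{-1}}\Phi_{g'}x|\le\delta$. By (\ref{Dk}) for $k=1$ we obtain
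$$
D(g,g',x)+D(gg',h,y)\equiv TD(g',h,y)+D\big(g,g'h,\Phi_{(g'h)^{-1}}\Phi_{g'}x\big).
$$
Integration over $h$, using the invariance of Haar measure, shows that the right side of (\ref{Dplus}) is $\equiv0$. This proves (\ref{quad}).

Finally, let $S^+=\Phi^+(K\times L)$ and $r^+=r(2A)^{-6}$. Then $S^+_{r^+}\subseteq\Omega_5$, and we restrict $\Phi^+$ to $K\times S^+_{r^+}$.

{\em Step 3: Iteration.} Put $r_j=(2A)^{-6(j+1)}$ and $\delta_j=\delta^{(5/4)^j}$. The given map restricts to an $(r_0,\delta_0)$-admissible map $\Phi^0$. Set $\Phi^{j+1}=(\Phi^j)^+$ and $A_k=A+\|\Phi\|_k$.

Suppose that $\Phi^i$ is $(r_i,\delta_i)$-admissible for all $i\le j$. Induction on $k$ in (\ref{growth}) gives $\|\Phi^j\|_k\le A_k^{C(j+1)^{k-1}}$. By (\ref{quad}) the defect of $\Phi^{j+1}$ is at most $A^{C(j+1)}\delta_j^{3/2}$, and by (\ref{incr})
\begin{equation}\label{sum}
\|\Phi^{j+1}-\Phi^j\|_k\le A_{2k}^{C(j+1)^{2k-1}}\delta_j^{1/2}\qquad(k\ge1).
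\end{equation}
If $c$ is large, then for all $j$ we have
$$
A^{C(j+1)}\delta_j^{3/2}\le\delta_{j+1},\qquad\delta_j\le r_j(2A)^{-10},\qquad\delta_{j+1}\le\delta_j/2,
$$
and for $k=1$ the right sides of (\ref{sum}) have sum at most $1$. So $\Phi^{j+1}$ is $(r_{j+1},\delta_{j+1})$-admissible, and the iteration continues indefinitely. For every $k$ the right sides of (\ref{sum}) are summable. Their sum is at most $\delta^{1/4}$ if $\delta\le A_{2k}^{-c_k}$ with $c_k$ large.

{\em Step 4: The limit.} Let $\Psi=\lim\Phi^j$ on the intersection of the domains, and let $S^\infty=\Psi(K\times L)$. This compact set is within Hausdorff distance $8\delta_j$ of $\Phi^j(K\times L)$. It therefore lies in the set $\Omega_6$ of every stage. Passing to the limit in the defect bound shows that $\Psi$ is a continuous action on $S^\infty$. The invariant set $W=\bigcup_g\Psi_g(\operatorname{int}L)$ is open by invariance of domain. By (\ref{sum}), $\Psi$ is smooth on $K\times W$ and satisfies the stated estimate.
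\ep

\bt\label{thcompact}
Every generalized action of a compact Lie group is strict.
\et

\pr
Let $(\Phi_\eps)_\eps$ be a representative and let $L\comp M$. Choose $Q\comp M$ containing $L$ and the $1$-neighborhood of $\Phi_\eps(K\times L)$ for small $\eps$. On any compact set and for small $\eps$, the map
\begin{equation}\label{normalize}
(g,x)\mapsto\pi\big(\Phi_\eps(g,x)-\Phi_\eps(e,x)+x\big)
\end{equation}
is defined, differs negligibly from $\Phi_\eps$, and is the identity for $g=e$. Apply Proposition \ref{newton} to it, with $A$ a negative power of $\eps$ and $\delta$ negligible. For small $\eps$ we obtain actions $\Psi_\eps$ on open sets $W_\eps\supseteq\operatorname{int}L$ such that $\|\Psi_\eps-\Phi_\eps\|_{k,K\times W_\eps}=O(\eps^m)$ for all $k$ and $m$.

Do this for each member of a compact exhaustion $L^\nu\subseteq\operatorname{int}L^{\nu+1}$ of $M$. Choose $\eps_\nu\downarrow0$ such that for $\eps\le\eps_\nu$ the action $\Psi_\eps$ belonging to $L^{\nu+1}$ exists, satisfies $\|\Psi_\eps-\Phi_\eps\|_\nu\le\eps^\nu$, and is joined to $\Phi_\eps$ by segments in the domain of $\pi$. Use this action for $\eps_{\nu+1}<\eps\le\eps_\nu$, and put $U_\eps=\Psi_\eps(K\times\operatorname{int}L^\nu)$. Let $\chi_\eps:M\to[0,1]$ be smooth, compactly supported in $W_\eps$ and equal to $1$ on $U_\eps$. Then $\pi(\Phi_\eps+\chi_\eps(\Psi_\eps-\Phi_\eps))$ is a representative as in Definition \ref{defstrict}. For $\eps>\eps_1$ we keep $\Phi_\eps$ and take $U_\eps=\emptyset$.
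\ep

\bt\label{thKR}
Every generalized action of $K\times\R$ is strict.
\et

\pr
Let $(\Psi_\eps)_\eps$ and $U_\eps$ be as in Definition \ref{defstrict} for the action of $K$, and let $(F_\eps)_\eps$ represent the action of $\R$. We drop the index $\eps$ and write $\approx$ for equality up to a negligible net. Define a moderate vector field by $\xi(x)=d\pi(x)\,\partial_tF(0,x)$. Differentiating $F_{s+t}\approx F_sF_t$ and $F_s\Psi_g\approx\Psi_gF_s$ at $s=0$ gives
$$
\partial_tF_t\approx\xi\circ F_t,\qquad\xi\circ\Psi_g\approx d\Psi_g\,\xi.
$$
Choose $K$-invariant smooth functions $\chi_\eps$ with compact support in $U_\eps$ which equal $1$ on any given compact set for small $\eps$. Put
$$
\zeta=\chi\int_K\Psi_g^*\xi\,dg.
$$
Then $\zeta\approx\xi$. The field $\zeta$ is complete, and its flow preserves $U_\eps$ and commutes there with $K$. It remains to show that $\Fl^\zeta\approx F$, for then $(g,t,x)\mapsto\Psi_g(\Fl^\zeta_tx)$ is the required representative.

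Fix $L\comp M$ and a bounded time interval containing $0$. By (\ref{normalize}) we may assume that $F_0=\id$ on $L_1$. Since $F_{-t}F_t\approx\id$, the differential $dF_t$ has a moderate inverse on $L_1$. Hence the time-dependent vector field
$$
Z_t=(dF_t)^{-1}\big(\zeta\circ F_t-\partial_tF_t\big)
$$
is negligible there. In particular each of its $C^k$-norms is at most $1$ for small $\eps$. Its evolution $\theta_t$, with $\theta_0=\id$, therefore exists near $L$ on the whole time interval. Gronwall's inequality shows that $\theta-\id$ is negligible with all its derivatives. Finally $\partial_t(F_t\theta_t)=\zeta\circ F_t\theta_t$, so $\Fl^\zeta_t=F_t\theta_t\approx F_t$ on $L$.
\ep

For trivial $K$ the proof shows that the $\gs$-complete vector fields of \cite{KK} are all strictly $\gs$-complete. For compact groups, Theorem \ref{thcompact} makes the classical theory available. We record three instances. The first was known for linear rotations (see \cite{MoRot} and the last section of \cite{KK}).

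\bc
Let $K$ be a compact Lie group.
\begin{itemize}
\item[(i)] Let $\Phi$ be a generalized action of $K$, represented as in Definition \ref{defstrict}. If $u\in\gs(M)$ satisfies $u(\Phi(g,x))=u(x)$ in $\gs(K\times M)$, then $u$ has a representative such that each $u_\eps$ is $\Phi_\eps$-invariant on $U_\eps$.
\item[(ii)] A continuous action of $K$ on a closed manifold is the uniform limit of a representative of a generalized action if and only if it is a uniform limit of smooth actions.
\item[(iii)] If $K$ is connected and $M$ is a closed spin manifold with $\widehat A(M)\ne0$, then every generalized action of $K$ on $M$ is trivial.
\end{itemize}
\et

\pr
For (i), replace $u_\eps$ by $\chi_\eps\int_Ku_\eps(\Phi_\eps(g,\cdot))\,dg$, with $\chi_\eps$ as in the last proof. In (ii), necessity follows from Theorem \ref{thcompact}. Conversely, any sequence of smooth actions gives a moderate net if it is run through slowly enough. As to (iii), such a manifold has no nontrivial smooth circle action (\cite{AH}), hence no nontrivial smooth action of $K$.
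\ep

\section{Almost Actions of Noncompact Groups}\label{models}

We now turn to groups with $d(G)\ge2$ and first reduce them to two cases. For a Euclidean space $V\neq0$, let $\Sim(V)$ be the group of maps $v\mapsto Tv+b$ with $T\in\R_{>0}\cdot O(V)$ and $b\in V$.

\blem\label{structure}
Let $G$ be connected with $d(G)\ge2$. There are a closed subgroup $B$ with $G/B$ compact, a Lie group $H$, and a smooth map $\tau:G\to H$ with
$$
\tau(gb)=\tau(g)\tau(b)\qquad(g\in G,\ b\in B),
$$
such that one of the following holds:
\begin{itemize}
\item[(I)] $H=\Sim(V)$. The algebra $\tau_*\fb$ contains all infinitesimal translations and a linear map $-I+S$ with $S$ skew. The subalgebra $\fs=\{Z\in\fb:\tau_*Z\mbox{ is linear}\}$ is its own normalizer in $\fg$.
\item[(II)] $H=\R^2$ and $\tau_*\fb=\R^2$.
\end{itemize}
\et

\pr
Such data pull back from a quotient group. We may therefore assume that every quotient of $G$ of smaller dimension has $d\le1$. In particular, $G$ has no nontrivial compact connected normal subgroup.

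Suppose first that $G$ is semisimple. We replace it by its adjoint group, which is noncompact by Weyl's theorem, and take an Iwasawa decomposition $G=KAN$ (\cite{Kna}, ch.\ VI). Let $\alpha$ be a simple restricted root. Let $\ell\ne0$ be a linear form on $\mathfrak n$ which vanishes on all root spaces other than $\fg_\alpha$. Then $\ell$ vanishes on $[\mathfrak n,\mathfrak n]$. Let $M'$ be the stabilizer of $\ell$ in the centralizer $Z_K(A)$. Put $B=M'AN$, $V=\R$ and
$$
\tau(kan):\ v\mapsto e^{\alpha(\log a)}\big(v+\ell(\log n)\big).
$$
This is a homomorphism on $AN$ and is invariant under right multiplication by $M'$. Hence $\tau(gb)=\tau(g)\tau(b)$. Moreover, $\tau_*\fb$ is the Lie algebra of $\Sim(\R)$ and $\fs=\mathfrak m'+\mathfrak a+\ker\ell$.

If $Z$ normalizes $\fs$, then $[\mathfrak a,Z]\subseteq\fs$, whence $Z\in\fs+\mathfrak z_{\mathfrak k}(\mathfrak a)$. An element of $\mathfrak z_{\mathfrak k}(\mathfrak a)$ which normalizes $\fs$ has $\ell$ as a real eigenvector. As it acts skew-symmetrically, it annihilates $\ell$ and so lies in $\mathfrak m'$. Thus (I) holds.

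Now suppose that $G$ is not semisimple. It then has a nontrivial closed connected abelian normal subgroup. The maximal torus of this subgroup is normal in $G$, hence trivial. So $G$ has a minimal nonzero normal vector subgroup $V$. The group $Q=G/V$ acts irreducibly on $V$ and equals $K_0$ or $K_0\times\R$, with $K_0$ compact and connected.

We claim that $G=Q\ltimes V$. An extension of a compact group by a vector group splits, and any two complements are conjugate under the vector group (\cite{Hoch}). So the preimage of $K_0$ in $G$ is $K_0\ltimes V$. If $K_0$ acts trivially on $V$, the complement is unique, hence normal in $G$, hence trivial. Then $Q$ is trivial or $\R$, and the claim is clear. Otherwise $K_0$ fixes no nonzero vector, by irreducibility, and the normalizer of $K_0$ in $G$ is a closed complement to $V$.

If $Q$ acts trivially on $V$, then $K_0$ is trivial and $\dim V=1$. So $G=\R^2$, and (II) holds with $B=G$.

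Otherwise, Schur's lemma shows that the factor $\R$, if present, acts by $e^{as}e^{sJ}$, where $a\in\R$ and $\{e^{sJ}\}$ is a compact group commuting with $K_0$. For a suitable inner product, the affine action of $Q\ltimes V$ on $V$ is therefore a homomorphism $\theta:G\to\Sim(V)$. If $a\ne0$, take $B=G$ and $\tau=\theta$. Then $\fs=\mathfrak q$ is its own normalizer because $Q$ fixes no nonzero vector, and (I) holds. In the remaining case $\theta(Q)$ is a nontrivial compact connected group of rotations, so $\dim V\ge2$. Choose a linear surjection $P:V\to\R^2$. Then (II) holds with $B=\ker(\theta|_Q)\,V$ and $\tau(qv)=Pv$.
\ep

In both cases we now construct almost actions $\Lambda_n$ of $H$ on spheres $F_n$, $n\ge2$. Each $F_n$ consists of a cylinder of length about $2n$ and two caps. We give it a metric which is the product metric on the cylinder, except on two collars of length $1$, and which does not depend on $n$ on the caps and collars. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The number $\lambda>0$ will be chosen below.

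The idea is the same in both examples. Some generators of a true action decay exponentially along the cylinder. Once they are cut off, we are free to attach caps which are incompatible with them.

\bexs\label{ex}
(I) Let $H=\Sim(V)$ and $F_n=V\cup\{\infty\}$. Write $v=e^t\omega$ with $|\omega|=1$, and use
$$
w=e^{-\lambda(t-2n)}\omega
$$
as a chart at $\infty$. The cylinder is $0\le t\le2n$, and the caps are $|v|\le1$ and $|w|\le1$. Put
$$
\Lambda_n\big((T,b),v\big)=Tv+\chi(t-n)\,b,\qquad\Lambda_n\big((T,b),\infty\big)=\infty.
$$
Let $T=e^sT_0$ with $T_0$ orthogonal. Near $\infty$ the map is $w\mapsto e^{-\lambda s}T_0w$, so $\Lambda_n$ is smooth. For $(T,b)$ in a compact set and large $t$, it is
$$
(t,\omega)\mapsto(t+s,T_0\omega)+O(e^{-t}),
$$
with the same estimate for all derivatives of the error. For group elements in a compact set, the group law holds exactly unless $|t-n|\le C$, and there it holds up to $O(e^{-n})$.

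Let $\xi$ be the generator corresponding to $-I+S$. It satisfies $\xi t=-1$, and in the cap at $\infty$ it is the linear field $A_1w$ with $A_1=\lambda I+S$. Let $z_0$ be the point $v=0$.

\smallskip
(II) Let $H=\R^2$. On $\R\times S^1$, with coordinates $(t,\varphi)$, put
$$
\xi=\partial_t+\chi(|t|-n-1)\tanh t\,\sin\varphi\,\partial_\varphi,\qquad
\zeta=\chi(|t|-n)\,\frac{1-\cos\varphi}{\cosh t}\,\partial_\varphi.
$$
We have $[\sin\varphi\,\partial_\varphi,(1-\cos\varphi)\partial_\varphi]=(1-\cos\varphi)\partial_\varphi$. So only the derivative of $\chi(|t|-n)$ contributes to $[\xi,\zeta]$, and $[\xi,\zeta]=O(e^{-n})$. For $|t|\ge n+2$ we have $\xi=\partial_t$ and $\zeta=0$. Let
$$
A_1=\lambda\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
A_2=\lambda\begin{pmatrix}2&0\\0&3\end{pmatrix},\qquad
\omega=\begin{pmatrix}\cos\varphi\\ \sin\varphi\end{pmatrix}.
$$
Let $F_n$ be the two-point compactification, with the charts $w=e^{(t+n+3)A_1}\omega$ at $t=-\infty$ and $w=e^{-(t-n-3)A_2}\omega$ at $t=+\infty$. The caps are $|w|\le1$. In them $\zeta=0$, and $\xi$ equals $A_1w$ and $-A_2w$, respectively. Thus $\xi$ flows from a focus to a node. Put
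$$
\Lambda_n\big((a,b),z\big)=\Fl^\xi_a\Fl^\zeta_bz.
$$
All derivatives of $\xi$ and $\zeta$ are bounded uniformly in $n$. For bounded $a$ we thus have $(\Fl_a^\xi)^*\zeta-\zeta=O(e^{-n})$. By Gronwall's inequality the group law holds up to $O(e^{-n})$ on compact subsets of $H\times H$. Let $z_0$ be the point of the circle $t=0$ with $\cos\varphi=-1$. There $\xi$ and $\zeta$ are linearly independent.
\et

We pass from $H$ to $G$ by the usual induction of actions. Let $Y=G/B$ and $y_0=eB$. The map $c(g,hB)=\tau(gh)\tau(h)^{-1}$ is a well-defined smooth cocycle $G\times Y\to H$, and $c(b,y_0)=\tau(b)$ for $b\in B$. On the closed manifold $M_n=Y\times F_n$ put
\begin{equation}\label{induced}
\Phi_n\big(g,(y,z)\big)=\big(gy,\Lambda_n(c(g,y),z)\big).
\end{equation}
Then $\Phi_n(e,\cdot)=\id$. For group elements in a compact set, all derivatives of $\Phi_n$ are bounded uniformly in $n$, and the group law holds up to $O(e^{-n})$.

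Choose $X\in\fb$ with $\tau_*X=-I+S$ in case (I) and $\tau_*X=(1,0)$ in case (II). The corresponding generator of $\Phi_n$ restricts to $\xi$ on $\{y_0\}\times F_n$. Fix a number $R$ larger than the spectral radius of $\ad X$, and set
$$
\lambda=10R.
$$

Compressing the variable $t$ between the collars identifies $M_n$ with the fixed manifold $M=M_2$. The derivatives of each order of this diffeomorphism and of its inverse grow polynomially in $n$. Let
\begin{equation}\label{neps}
n(\eps)=2+\lceil\log^2\eps\rceil.
\end{equation}
Every power of $n(\eps)$ is $o(\eps^{-1})$, while $e^{-an(\eps)}$ is negligible for every $a>0$. Hence
\begin{equation}\label{genaction}
\Phi=[(\Phi_{n(\eps)})_\eps]\in\gs[G\times M,M]
\end{equation}
is a generalized action. All its derivatives even grow at most like powers of $|\log\eps|$.

\section{Non-strict Actions}\label{obstruction}

To show that (\ref{genaction}) is not strict, we first describe a smooth action near an orbit which is strongly repelling for one element of an isotropy algebra.

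\blem\label{linear}
Let $G$ act smoothly on a closed manifold $M$. Let $X\in\fg_p$, and let $R$ exceed the spectral radius of $\ad X$. Suppose that $T_pM=\fg\cdot p\oplus E$, where $E$ is invariant under the linearization of $X_M$ at $p$. Suppose also that the real parts of the eigenvalues on $E$ lie in an interval $(a,b)$ with
$$
a>2R,\qquad2a>b+R.
$$
Then there is an injective immersion $\iota:E\to M$, with $\iota(0)=p$ and $d\iota(0)$ the inclusion, such that for each $Z\in\fg_p$ some linear vector field $A_Z$ on $E$ is $\iota$-related to $Z_M$. Moreover:
\begin{itemize}
\item[(i)] $G\cdot\iota(E)$ is a neighborhood of $p$.
\item[(ii)] For all $v\in E$ we have $\fg_{\iota(v)}=\{Z\in\fg_p:A_Zv=0\}$. Hence the orbit of $\iota(v)$ has dimension $\dim\fg\cdot p+\dim\{A_Zv:Z\in\fg_p\}$.
\item[(iii)] If $\dim E=2$ and the eigenvalues $\mu_1,\mu_2$ of $A_X$ satisfy $|\mu_1-\mu_2|>R$, then all $A_Z$ lie in $\R I+\R A_X$.
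\end{itemize}
\et

\pr
On $\fg\cdot p\cong\fg/\fg_p$ the linearization of $X_M$ is induced by $\ad X$, so its eigenvalues there have modulus less than $R$. The strong unstable manifold theorem (\cite{HPS}) gives an injectively immersed $C^\infty$ manifold, tangent to $E$ at $p$ and invariant under the flow $\phi_t$ of $X_M$, whose points tend to $p$ as $t\to-\infty$.

By Sternberg's theorem (\cite{Ste}), a smooth vector field is smoothly linearizable at a source if no eigenvalue is a sum of two or more eigenvalues. This holds on our manifold because $2a>b$. Extending the linearizing chart by the flow, we obtain $\iota$ with $\phi_t\circ\iota=\iota\circ e^{tA_X}$.

Let $Z\in\fg_p$, $v\in E$ and $t\ge0$. Put $Z_t=e^{-t\ad X}Z\in\fg_p$ and $v_t=e^{-tA_X}v$. Then $|Z_t|=O(e^{Rt})$, $|v_t|=O(e^{-at})$, and
\begin{equation}\label{transport}
Z_M(\iota v)=d\phi_t\,(Z_t)_M(\iota v_t).
\end{equation}
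Since $(Z_t)_M$ vanishes at $p$, its value at $\iota v_t$ is $O(e^{(R-a)t})$. On the normal bundle of $\iota$, the map $d\phi_t$ from $\iota v_t$ to $\iota v$ has norm $O(e^{Rt})$. Indeed, it solves a linear differential equation whose coefficients converge along the backward orbit to a matrix of spectral radius less than $R$. So the normal component of $Z_M(\iota v)$ is $O(e^{(2R-a)t})$ as $t\to\infty$, and hence zero.

Thus $Z_M$ corresponds to a vector field $A_Zv+q_Z(v)$ on $E$, with $q_Z(v)=O(|Z||v|^2)$ near $0$. By (\ref{transport}),
$$
q_Z(v)=e^{tA_X}q_{Z_t}(v_t)=O(e^{(b+R-2a)t}).
$$
Hence $q_Z=0$.

Let $\fc$ be a complement of $\fg_p$ in $\fg$. The map $(Z,v)\mapsto\exp Z\cdot\iota(v)$ is a local diffeomorphism at $0\in\fc\times E$. This gives (i). It also shows that for small $v$ no nonzero element of $\fc$ is tangent to $\iota$ at $\iota(v)$, so that $\fg_{\iota(v)}\subseteq\fg_p$. Applying $\phi_t$ extends this inclusion to all $v$, and (ii) follows.

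Finally, $Z\mapsto A_Z$ is the isotropy representation of $\fg_p$ on $E$. So its image is invariant under $\ad A_X$, with eigenvalues of modulus less than $R$. In the situation of (iii), $\ad A_X$ is semisimple on $\mathfrak{gl}(E)$ with eigenvalues $0$, $0$ and $\pm(\mu_1-\mu_2)$. The image therefore lies in its kernel, which is $\R I+\R A_X$.
\ep

\bt\label{gap}
Let $G$ be connected with $d(G)\ge2$, and fix a basis of $\fg$. There are $n_0$ and $\delta_0>0$ such that for $n\ge n_0$ no smooth action of $G$ on $M_n$ has generators within $C^1$-distance $\delta_0$ of those of $\Phi_n$.
\et

\pr
Suppose not. Then, along a sequence $n\to\infty$, there are smooth actions on $M_n$ for which this distance tends to $0$. Orbits, isotropy algebras and the fields $Z_M$ below refer to these actions, and $n$ is large. We identify $F_n$ with the fiber $\{y_0\}\times F_n$ and put $m=\dim Y$.

{\em Step 1: A vector field on the fiber.} Let $\fc$ be a complement of $\fb$ in $\fg$. For $z\in F_n$, let $P_z:\fg\to T_{y_0}Y$ send $Z$ to the $Y$-component of $Z_M(z)$. As a function of $z$, $P_z$ tends in $C^1$ to the constant projection $\fg\to\fg/\fb$. So there is a unique $X_z\in X+\fc$ with $P_zX_z=0$, and $X_z-X\to0$ in $C^1$. The vector field
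$$
\hat\xi(z)=(X_z)_M(z)
$$
is tangent to $F_n$, and $\hat\xi-\xi\to0$ in $C^1$. Each integral curve $z(s)$ of $\hat\xi$ stays in one orbit: it equals $g(s)z(0)$, where $\dot gg^{-1}=X_{z(s)}$ and $g(0)=e$.

The symmetric parts of $A_1$ and $A_2$ are positive definite. Hence, in the cap where $\xi=A_1w$, the field $\hat\xi$ has a unique zero $p$. It tends to the center of the cap as $n\to\infty$, and all backward trajectories in this cap converge to it. Along the cylinder, $\hat\xi t$ is uniformly close to $\xi t=\pm1$. This has the following consequences.
\begin{itemize}
\item In case (I), the backward trajectory of any fixed $v\ne0$ converges to $p$.
\item In case (II), $\hat\xi$ has a unique zero $q$ in the other cap, which tends to the center of that cap. The backward trajectory of every point of $F_n\setminus\{q\}$ converges to $p$.
\end{itemize}

{\em Step 2: The action near $p$ and $q$.} We have $X_p\in\fg_p$ and $X_p\to X$. By (\ref{induced}), the linearization of $(X_p)_M$ at $p$ converges to the direct sum of $A_1$ and the map induced by $\ad X$ on $\fg/\fb$. So it has $m$ eigenvalues of modulus less than $R$, and the others have real parts in $(9R,11R)$. Let $E_0$ and $E$ be the corresponding spectral subspaces.

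The space $\fg\cdot p$ is invariant, and the eigenvalues on it are eigenvalues of $\ad X_p$. Thus $\fg\cdot p\subseteq E_0$. Since $P_p$ is surjective, $\fg\cdot p=E_0$. In particular the orbit of $p$ has dimension $m$, and Lemma \ref{linear} provides an immersion $\iota_p$. In case (II) the same argument applies to $-X_q$ at $q$, with the interval $(19R,31R)$, and provides $\iota_q$.

{\em Step 3: An open orbit.} Near $x_0=(y_0,z_0)$ the generators of $\Phi_n$ do not depend on $n$, and they span the tangent space. So a fixed neighborhood of $x_0$ lies in a single open orbit $O$. By Step 1, $p$ is in the closure of $O$. By Lemma \ref{linear} (i), $O$ contains a point $\iota_p(v)$. Here $v\ne0$, because the orbit of $p$ is not open.

{\em Step 4: Case (I).} By Lemma \ref{linear} (ii), the generators belonging to $\fg_{\iota_p(v)}$ vanish along the curve $\iota_p(\R v)$. The isotropy representation at $\iota_p(v)$ therefore annihilates a nonzero tangent vector. As the orbit is open, this tangent space is $\fg/\fg_{\iota_p(v)}$. So the isotropy algebras of $O$ are not their own normalizers. Choose unit vectors $Z_n\perp\fg_{x_0}$ which normalize $\fg_{x_0}$.

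The evaluation maps $\fg\to T_{x_0}M_n$ converge to that of $\Phi_n$, which is independent of $n$ and is surjective with kernel $\fs$. Hence $\fg_{x_0}\to\fs$. A limit point of $(Z_n)$ is a unit vector orthogonal to $\fs$ which normalizes $\fs$. This contradicts Lemma \ref{structure}.

{\em Step 5: Case (II).} The orbit of $\iota_p(v)$ has dimension $m+2$. By Lemma \ref{linear} (ii) and (iii), the maps $A_Z$, $Z\in\fg_p$, therefore fill out $\R I+\R A_{X_p}$. The eigenvalues of $A_{X_p}$ are close to $\lambda(1\pm i)$, so this algebra is a field. Thus all orbits through $\iota_p(E\setminus\{0\})$ are open. By Step 1 and Lemma \ref{linear} (i), the orbit of each point of $F_n\setminus\{q\}$ meets $\iota_p(E)$. The orbit of $q$ has dimension $m$. Hence every orbit which meets $F_n$ has dimension $m$ or $m+2$.

At $q$ the eigenvalues of $A_{-X_q}$ are close to $2\lambda$ and $3\lambda$, so they are real. Let $v'$ be an eigenvector. By Lemma \ref{linear} (ii) and (iii), the orbit of $\iota_q(v')$ has dimension $m+1$. Since $P_q$ is surjective, $G\cdot F_n$ is a neighborhood of $q$. So this orbit meets $F_n$ if $v'$ is small, a contradiction.
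\ep

\bc\label{nonstrict}
If $G$ is connected and $d(G)\ge2$, then the generalized action (\ref{genaction}) is not strict.
\et

\pr
The generators of a representative consisting of smooth actions would differ negligibly in $C^1(M)$ from those of $\Phi_{n(\eps)}$. Passing to the metric of $M_{n(\eps)}$ changes this distance by at most a power of $n(\eps)$. So it still tends to $0$, contrary to Theorem \ref{gap}.
\ep

This completes the proof of Theorem \ref{main}.

\brem
The data of Lemma \ref{structure} pull back to the universal cover of $G$, and every action of $\fg$ on a closed manifold integrates to an action of that cover. Hence the generators of (\ref{genaction}) do not even have representatives which satisfy the commutation relations of $\fg$ exactly. For instance, Example \ref{ex} (II) yields two generalized vector fields on $S^2$ with commuting generalized flows but without commuting representatives.
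\et

\section{Generalized Symmetries of the Circle}\label{discrete}

In this last section we show that a group of generalized symmetries of a manifold need not be isomorphic to any group of its diffeomorphisms. As in the construction of $C^1$-actions by Farb and Franks (\cite{FF}), nilpotent groups will permute nested families of intervals. In our setting each family can be kept finite, because the action on its outer members is made negligible by repeated conjugation.

Let $\cD$ be the group of smooth diffeomorphisms of $\R$ which are the identity outside $[0,1]$. We use the familiar flattening of the affine action, due to Muller and Tsuboi (cf.\ \cite{Nav}). Choose an increasing diffeomorphism $\psi:\R\to(0,1)$ with $\psi(-x)=1-\psi(x)$, and with $1-\psi(x)=1/\log\log x$ for large $x$. In terms of $r=1/\log\log x$,
$$
x\partial_x=-r^2e^{-1/r}\partial_r,\qquad\partial_x=\exp(-e^{1/r})\,x\partial_x.
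$$
So the images of both fields under $\psi$ extend by zero to smooth fields on $\R$. Conjugation by $\psi$ thus carries translations and dilations to smooth flows in $\cD$.

All objects in the next lemma depend on an integer $n\ge2$, and all bounds are uniform in the remaining parameters. We call diffeomorphisms tame if they and their inverses have derivatives of each positive order bounded by a polynomial in $n$. We write $f\simeq g$ if $2^n\sup|f-g|$ is bounded by a polynomial in $n$. This relation is preserved by composition with tame maps.

\blem\label{contract}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of Hirsch length $h$, let $P$ be a polynomial, and put $J=hn$. There are maps $\rho_0,\dots,\rho_J:\Gamma\to\cD$ and elements $c_0,\dots,c_{J-1}\in\cD$, with $\rho_j(e)=\id$ and $\rho_J\equiv\id$, such that the following holds whenever $\gamma$, $\gamma'$ and $\gamma\gamma'$ have word length at most $P(n)$:
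\begin{itemize}
\item[(i)] The $\rho_j(\gamma)$ and the $c_j$ are tame.
\item[(ii)] $\rho_j(\gamma\gamma')\simeq\rho_j(\gamma)\rho_j(\gamma')$.
\item[(iii)] $\rho_{j+1}(\gamma)\simeq c_j\rho_j(\gamma)c_j^{-1}$.
\item[(iv)] If $\gamma\ne e$, then $\sup|\rho_0(\gamma)-\id|\ge n^{-C}$ for a constant $C$.
\end{itemize}
\et

\pr
We use induction on $h$, the case $h=0$ being trivial. Choose a surjective homomorphism $a:\Gamma\to\Z$ and an element $f$ with $a(f)=1$. The kernel $\Gamma'$ is finitely generated and has Hirsch length $h-1$. Let $R\ge1$ be an integer of polynomial growth in $n$ which bounds $|a(\gamma)|$ on words of length at most $P(n)$. Put $J'=(h-1)n$, $\ell=R(J'+2)$ and
$$
\kappa(\gamma,i)=f^{-i-a(\gamma)}\gamma f^i\in\Gamma'\qquad(i\in\Z).
$$
Then $\kappa(\gamma\gamma',i)=\kappa(\gamma,i+a(\gamma'))\,\kappa(\gamma',i)$.

Subgroups of finitely generated nilpotent groups are at most polynomially distorted (\cite{Osin}). So for $|i|\le2\ell$ and $\gamma$ as above, the word length of $\kappa(\gamma,i)$ in $\Gamma'$ is bounded by a polynomial in $n$. Let $\rho'_j$ and $c'_j$ be given by the induction hypothesis for this polynomial, and put
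$$
c'_{k,j}=(c'_{k-1}\cdots c'_0)(c'_{j-1}\cdots c'_0)^{-1}.
$$
Then $c'_{l,k}c'_{k,j}=c'_{l,j}$. If $|k-j|\le1$, then $c'_{k,j}$ is tame and conjugates $\rho'_j$ to $\rho'_k$ up to $\simeq$.

For $0\le s\le J'$ let
$$
j_s(i)=\max\big(s,\min(J',\lfloor|i|/R\rfloor)\big).
$$
Writing $a=a(\gamma)$, define a diffeomorphism of $\R$ by
$$
\sigma_s(\gamma)(i+x)=i+a+\Big(c'_{j_s(i+a),j_s(i)}\circ\rho'_{j_s(i)}(\kappa(\gamma,i))\Big)(x)\qquad(i\in\Z,\ 0\le x\le1).
$$
It is smooth because elements of $\cD$ are infinitely tangent to the identity at $0$ and $1$.

Let $\gamma$ have length at most $P(n)$. Then $|j_s(i+a)-j_s(i)|\le1$. If $|i|\ge R(J'+1)$, both indices equal $J'$, and $\sigma_s(\gamma)$ is the translation by $a$ on $[i,i+1]$. Hence $\sigma_s(\gamma)$ is tame. The identities for $\kappa$ and $c'_{k,j}$, together with (ii) and (iii) for $\rho'$, show that $\sigma_s$ satisfies (ii).

For $s<J'$ let $\theta_s$ act on $[i,i+1]$ by $c'_{j_{s+1}(i),j_s(i)}$. This map is tame and is supported in $[-\ell,\ell]$. The same identities give $\sigma_{s+1}(\gamma)\simeq\theta_s\sigma_s(\gamma)\theta_s^{-1}$. Note that $\sigma_{J'}(\gamma)$ is the translation by $a$ on all of $\R$.

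Define $\rho_s$ for $s\le J'$ and $c_s$ for $s<J'$ by conjugating $\sigma_s$ and $\theta_s$ with $x\mapsto\psi(x/\ell)$. After rescaling by $\ell$, $\sigma_s(\gamma)$ is a tame map supported in $[-1,1]$, followed by the translation by $a/\ell\in[-1,1]$. So the conjugated maps lie in $\cD$ and are tame. Since $\psi'$ is bounded, the relations $\simeq$ persist.

For $0\le s<n$, let $\rho_{J'+s}(\gamma)$ and $c_{J'+s}$ be the conjugates under $\psi$ of $x\mapsto x+2^{-s}a/\ell$ and $x\mapsto x/2$. Finally put $\rho_J\equiv\id$. Then (i)--(iii) hold for all indices.

It remains to check (iv). If $a\ne0$, then $\sigma_0(\gamma)$ moves $0$ to $a$. If $a=0$, then $\sigma_0(\gamma)$ coincides with $\rho_0'(\gamma)$ on $[0,1]$. In both cases the conjugation reduces the displacement by at most a factor $C\ell$.
\ep

Recall that a group is residually torsion-free nilpotent if each element other than $e$ has a nontrivial image in some torsion-free nilpotent quotient.

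\bt\label{circle}
Every finitely generated residually torsion-free nilpotent group $\Gamma$, with the discrete topology, has a faithful generalized action on $\R$ and on $S^1$.
\et

\pr
Enumerate $\Gamma\setminus\{e\}$ as $\gamma_1,\gamma_2,\dots$. Taking images in finite products, we find torsion-free nilpotent quotients $\Gamma_\nu$ in which $\gamma_1,\dots,\gamma_\nu$ are nontrivial. Apply Lemma \ref{contract} to $\Gamma_\nu$ with $P(n)=n$ and with $n=n(\eps)$ as in (\ref{neps}). Let $\rho^\nu_\eps:\Gamma\to\cD$ be the quotient map followed by $\rho_0$.

There are $\eps_\nu\downarrow0$ such that for $\eps\le\eps_\nu$ and $i,j\le\nu$ we have, with norms taken on $[0,1]$,
$$
\|\rho^\nu_\eps(\gamma_i)\|_\nu\le\eps^{-1},\qquad
\|\rho^\nu_\eps(\gamma_i\gamma_j)-\rho^\nu_\eps(\gamma_i)\rho^\nu_\eps(\gamma_j)\|_0\le\eps^\nu,\qquad
\|\rho^\nu_\eps(\gamma_i)-\id\|_0\ge\eps.
$$
Put $\Phi_\eps(\gamma,\cdot)=\rho^\nu_\eps(\gamma)$ for $\eps_{\nu+1}<\eps\le\eps_\nu$, and use the trivial action for $\eps>\eps_1$. This net is c-bounded. The three estimates show that it is moderate, that it defines a generalized action on $\R$, and that this action is faithful. Identifying the endpoints of $[0,1]$ gives the action on $S^1$.
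\ep

\brem
By the Plante--Thurston theorem, every nilpotent group of orientation preserving $C^2$-diffeomorphisms of $S^1$ is abelian (\cite{PT}, see also \cite{FF}). So no nonabelian torsion-free nilpotent group has a faithful smooth action on $S^1$. Theorem \ref{circle} also applies to all finitely generated right-angled Artin groups, since these are residually torsion-free nilpotent (\cite{DK}). The one defined by the path with four vertices has no faithful smooth action on $S^1$ either (\cite{BKK}). Thus the circle has groups of generalized symmetries which have no classical counterpart.
\et

\end{document}
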